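\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\title[A one-sided criterion for the LSI]{A one-sided criterion for the logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

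\begin{abstract}
By a criterion of Helffer and Ledoux, single-site Poincar\'e inequalities and a lower bound on the signed matrix of mixed derivatives of the Hamiltonian imply a Poincar\'e inequality for the Gibbs measure. We determine whether this criterion is valid for the logarithmic Sobolev inequality. It is valid, with the same constant, for every two-body Hamiltonian, and it is false for general many-body Hamiltonians. The positive result is optimal for all Gaussian measures and needs no upper bound on the interaction, in contrast to the criteria of Otto~\& Reznikoff and of Marton. We apply it to $O(n)$ models and to mean-field systems. The proof rests on a \emph{directional transport inequality}, a nonlinear counterpart of Menz's directional Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the logarithmic Sobolev inequality for Gibbs measures
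\[
 \mu(dx)=\frac1Z\exp(-H(x))\,dx
\]
on a product space $X=X_1\times\dots\times X_N$. We say that $\mu$ satisfies the Poincar\'e inequality PI($\rho$), respectively the logarithmic Sobolev inequality LSI($\rho$), if for all smooth compactly supported $f$
\[
 \var_\mu(f)\le\frac1\rho\int|\nabla f|^2d\mu,
 \qquad\text{respectively}\qquad
 \Ent_\mu(f^2)\le\frac2\rho\int|\nabla f|^2d\mu .
\]
Here $\Ent_\mu(f)=\int f\log f\,d\mu-\int f\,d\mu\,\log\int f\,d\mu$. We write $\bar x_i=(x_j)_{j\ne i}$, and $\mu_i=\mu(dx_i|\bar x_i)$ for the single-site conditional measures. For the PI, the passage from the $\mu_i$ to $\mu$ is governed by the following classical result (see \cite{He}, \cite[Proposition 3.1]{L} and \cite[Remark 3.2]{M}).

\begin{theorem}[Helffer \& Ledoux]\label{t_HL}
Let the $X_i$ be Euclidean spaces and let $H$ be smooth with bounded Hessian. Suppose that $\mu_i$ satisfies PI($\rho_i$) for all $i$ and $\bar x_i$, and that for some $\rho>0$
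\begin{equation}\label{e_HL}
 \sum_i\rho_i|v_i|^2+\sum_{i\ne j}\nabla_i\nabla_jH(x)(v_i,v_j)\ge\rho|v|^2
 \qquad\text{for all $x$ and $v$.}
\end{equation}
Then $\mu$ satisfies PI($\rho$).
\end{theorem}

The problem we address is whether Theorem~\ref{t_HL} remains true when PI is replaced by LSI in both hypothesis and conclusion. To our knowledge this has been open even for bilinear interactions. The known criteria ask for more than \eqref{e_HL}. Otto \& Reznikoff \cite{OR} replace $\nabla_i\nabla_jH(x)$ by $-\sup|\nabla_i\nabla_jH|$. Marton \cite{Ma}, whose result is the closest to ours, keeps the signs. However, she needs a two-sided norm bound, for a matrix whose columns are evaluated at different points. For bilinear interactions, Bauerschmidt \& Bodineau \cite{BB} and Anari, Koehler \& Vuong \cite{AKV} restrict the width of the spectrum of the coupling matrix. Condition \eqref{e_HL} is weaker in nature because
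\begin{itemize}
\item it sees cancellations between couplings of different signs,
\item it involves one configuration at a time,
\item it is one-sided, so that repulsive modes may be arbitrarily strong.
\end{itemize}

The answer has two parts. For two-body Hamiltonians, \eqref{e_HL} does imply LSI($\rho$), and even an approximate tensorization of the entropy (Theorem~\ref{t_main}). For arbitrary Hamiltonians the same conclusion holds under a finite-difference form of \eqref{e_HL} (Theorem~\ref{t_general}), but not under \eqref{e_HL} itself (Theorem~\ref{t_counter}).
\medskip

The method resembles the proof of Menz's directional PI \cite[Theorem 2.7]{M}. There one considers the infinitesimal displacement that moves $\mu$ to a nearby measure. Each of its components is estimated separately by a single-site inequality, and the mixed terms are absorbed by a matrix inequality. In Section~\ref{s_criterion} we do the same for a \emph{finite} displacement (Theorem~\ref{t_directional}). The displacement is given by a triangular map. The observation that the entropy change under such a map splits into one-coordinate contributions is due to Ascolani, Lavenant \& Zanella \cite{ALZ}, who used it for the Gibbs sampler of log-concave measures. In our argument single-site transport inequalities take the place of convexity.
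\medskip

Section~\ref{s_applications} contains two applications. In Section~\ref{s_On} we show that the $O(n)$ model satisfies a uniform LSI whenever the lowest eigenvalue of the coupling matrix exceeds $-(n-3)$. For Gaussian couplings and large $n$, this moves the admissible inverse temperature from about $0.294\,n$ \cite{AKV} to $(n-3)/2$. In Section~\ref{s_mf} we obtain the LSI constant $\rho_0-M/N$ for flat-convex mean-field systems, which addresses a question of Wang \cite{W}. The counterexample is constructed in Section~\ref{s_counter}. The standard results that we use are stated in Appendix~\ref{s_appendix}.

\section{The one-sided criterion and its proof}\label{s_criterion}

\begin{assumption}\label{a_main}
Each $X_i$ is a Euclidean space or a closed connected Riemannian manifold, with volume measure $dx_i$. The Hamiltonian $H$ is of class $C^2$ and $Z<\infty$. For every $i$ and every $\bar x_i$, the measure $\mu_i$ is well defined and satisfies LSI($\rho_i$) with $\rho_i>0$.
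\end{assumption}

For a probability measure $\nu$ with conditional measures $\nu_i=\nu(dx_i|\bar x_i)$ we set
\[
 D(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu,\qquad
 D_i(\nu|\mu)=\int D(\nu_i|\mu_i)\,d\nu .
\]
If $\nu=f\mu$, these quantities equal $\Ent_\mu(f)$ and $\int\Ent_{\mu_i}(f)\,d\mu$. The chain rule for the entropy gives $0\le D_i(\nu|\mu)\le D(\nu|\mu)$.

\begin{theorem}[One-sided criterion]\label{t_main}
Let Assumption~\ref{a_main} hold, and let
\[
 H(x)=\sum_i\psi_i(x_i)+\sum_{i<j}W_{ij}(x_i,x_j)
\]
with $C^2$ functions $\psi_i$ and $W_{ij}$. Suppose that \eqref{e_HL} holds with $\rho>0$ for all $x\in X$ and all tangent vectors $v$ at $x$. Then $\mu$ satisfies LSI($\rho$). Moreover, every $\nu$ with $D(\nu|\mu)<\infty$ satisfies
\begin{equation}\label{e_AT}
 D(\nu|\mu)\le\frac1\rho\sum_{i=1}^N\rho_i\,D_i(\nu|\mu).
\end{equation}
\end{theorem}

\begin{remark}[Optimality]
Let $X_i=\R$ and $H(x)=\frac12x\cdot Ax$, with $A$ symmetric and positive definite. Then $\rho_i=A_{ii}$, and \eqref{e_HL} holds with $\rho=\lambda_{\min}(A)$. This is the optimal LSI constant of $\mu$, whatever the signs of the $A_{ij}$.
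\end{remark}

\begin{remark}[Gibbs sampler]
The form of \eqref{e_AT} is that of \cite[Theorem 1]{Ma}. As observed there, it implies that resampling site $i$ with probability $\rho_i/\sum_j\rho_j$ contracts $D(\cdot|\mu)$ by the factor $1-\rho/\sum_j\rho_j$.
\end{remark}

We deduce Theorem~\ref{t_main} from a statement about arbitrary Hamiltonians. It involves the remainder
\[
 R(x,y):=H(y)-H(x)-\sum_{i=1}^N\big(H(y_i,\bar x_i)-H(x)\big),
\]
which compares moving all spins at once with moving each spin alone.

\begin{theorem}[Finite-difference criterion]\label{t_general}
Let Assumption~\ref{a_main} hold. Suppose that for some $\rho>0$ and all $x,y\in X$
\begin{equation}\label{e_FD}
 R(x,y)\ge-\frac12\sum_{i=1}^N(\rho_i-\rho)\dist(x_i,y_i)^2 .
\end{equation}
Then $\mu$ satisfies LSI($\rho$), and \eqref{e_AT} holds whenever $D(\nu|\mu)<\infty$.
\end{theorem}

\begin{remark}[Connection to earlier criteria]
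Let the $X_i$ be Euclidean and put $v=y-x$. Let $z^i(s,t)$ be the point $x+sv$ with its $i$-th coordinate replaced by $x_i+tv_i$. The fundamental theorem of calculus, applied twice, gives
\[
 R(x,y)=\int_0^1\!\!\int_0^t\sum_{i\ne j}\nabla_i\nabla_jH(z^i(s,t))(v_i,v_j)\,ds\,dt .
\]
Assumption~3 of \cite{Ma} bounds the absolute value of the integrand by $\sum_i(\rho_i-\rho)|v_i|^2$. Hence Theorem~\ref{t_general} contains the criterion of \cite{Ma}, and with it that of \cite{OR}. It uses only the lower bound on the integrand.
\end{remark}

The core of the proof is the following statement.

\begin{theorem}[Directional transport inequality]\label{t_directional}
Let Assumption~\ref{a_main} hold. Let $\nu$ and $\nu'$ be probability measures with bounded, compactly supported densities. Then there are a map $T=(T_1,\dots,T_N)$ pushing $\nu$ to $\nu'$ and numbers $B_i\in[0,\infty)$ such that
\begin{equation}\label{e_identity}
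 D(\nu|\mu)+\sum_iB_i+\int R(x,T(x))\,d\nu=D(\nu'|\mu)+\sum_iD_i(\nu|\mu)
\end{equation}
and, for each $i$,
\begin{equation}\label{e_directional}
 \Big(\int\dist(x_i,T_i(x))^2\,d\nu\Big)^{\frac12}
 \le\Big(\frac2{\rho_i}\Big)^{\frac12}\Big(D_i(\nu|\mu)^{\frac12}+B_i^{\frac12}\Big).
\end{equation}
\end{theorem}

Let us compare this with the proof of the directional PI in \cite{M}. There, an integration by parts splits the energy of the displacement $\nabla\phi$ into single-site terms, mixed derivatives of $H$, and the squares $|\partial_j\partial_k\phi|^2$ with $j\ne k$, which are discarded. Identity \eqref{e_identity} plays the role of this splitting. Because $T$ is triangular, its off-diagonal derivatives do not enter the Jacobian, so nothing has to be discarded. Estimate \eqref{e_directional} replaces the application of the single-site PI to one component of $\nabla\phi$.

\begin{proof}[Proof of Theorem~\ref{t_directional}]
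We denote measures and their densities by the same letter and write $x_{<i}=(x_1,\dots,x_{i-1})$. Let $p^i(\cdot|x_{<i})$ be the conditional law of $x_i$ given $x_{<i}$ under $\nu$. Define $q^i$ in the same way from $\nu'$.

We construct $y=T(x)$ recursively. Suppose that $y_{<i}$ has been defined as a function of $x_{<i}$. Let $T_i(x_{<i},\cdot)$ be the optimal map from $p^i(\cdot|x_{<i})$ to $q^i(\cdot|y_{<i})$ given by Theorem~\ref{t_BM}, and set $y_i=T_i(x_{<i},x_i)$. Given $x_{<i}$, the law of $y_i$ is $q^i(\cdot|y_{<i})$. By induction, $T$ pushes $\nu$ to $\nu'$.

For almost every $\bar x_i$, the measure $\nu_i(\cdot|\bar x_i)$ is absolutely continuous with respect to $p^i(\cdot|x_{<i})$. Let $\lambda_i(\cdot|\bar x_i)$ be its image under $T_i(x_{<i},\cdot)$, and define
\[
 B_i:=\int D\big(\lambda_i(\cdot|\bar x_i)\,\big|\,\mu_i(\cdot|\bar x_i)\big)\,d\nu
 =\int\log\frac{\lambda_i(T_i(x)|\bar x_i)}{\mu_i(T_i(x)|\bar x_i)}\,d\nu .
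\]

We first prove \eqref{e_identity}. The map $T_i(x_{<i},\cdot)$ is invertible almost everywhere, so it preserves relative densities. Thus, for $\nu$-almost every $x$ and $y=T(x)$,
\[
 \frac{\lambda_i(y_i|\bar x_i)}{q^i(y_i|y_{<i})}=\frac{\nu_i(x_i|\bar x_i)}{p^i(x_i|x_{<i})}.
\]
Taking the product over $i$ gives the first of the two identities
\[
 \prod_i\frac{\lambda_i(y_i|\bar x_i)}{\nu_i(x_i|\bar x_i)}=\frac{\nu'(y)}{\nu(x)},
 \qquad
 \prod_i\frac{\mu_i(y_i|\bar x_i)}{\mu_i(x_i|\bar x_i)}=\frac{\mu(y)}{\mu(x)}\,e^{R(x,y)} .
\]
The second is the definition of $R$. We divide the first by the second and take logarithms:
\[
 \log\frac{\nu(x)}{\mu(x)}+\sum_i\log\frac{\lambda_i(y_i|\bar x_i)}{\mu_i(y_i|\bar x_i)}+R(x,y)
 =\log\frac{\nu'(y)}{\mu(y)}+\sum_i\log\frac{\nu_i(x_i|\bar x_i)}{\mu_i(x_i|\bar x_i)} .
\]
Each logarithm has a $\nu$-integrable negative part, since $t\log t\ge-1/e$. The quantities $D(\nu|\mu)$, $D(\nu'|\mu)$ and $D_i(\nu|\mu)$ are finite, and $R$ is bounded on $\supp\nu\times\supp\nu'$. We may therefore integrate with respect to $\nu$. This shows that the $B_i$ are finite and that \eqref{e_identity} holds.

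We turn to \eqref{e_directional}. Fix $\bar x_i$. Since $\nu_i\ll p^i$, the last statement of Theorem~\ref{t_BM} shows that $T_i(x_{<i},\cdot)$ is also an \emph{optimal} map from $\nu_i$ to $\lambda_i$. The triangle inequality for the Wasserstein distance $W_2$ and Theorem~\ref{t_OV} now give
\begin{align*}
 \Big(\int\dist(x_i,T_i(x))^2\,\nu_i(dx_i|\bar x_i)\Big)^{\frac12}
 &=W_2(\nu_i,\lambda_i)\le W_2(\nu_i,\mu_i)+W_2(\lambda_i,\mu_i)\\
 &\le\Big(\frac2{\rho_i}\Big)^{\frac12}\Big(D(\nu_i|\mu_i)^{\frac12}+D(\lambda_i|\mu_i)^{\frac12}\Big).
\end{align*}
Minkowski's inequality in the variable $\bar x_i$ yields \eqref{e_directional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_general}]
If $x$ and $y$ differ in one coordinate only, then $R(x,y)=0$. Hence \eqref{e_FD} forces $\delta_i:=\rho/\rho_i\in(0,1]$.

Suppose first that $\nu$ has a bounded, compactly supported density, and abbreviate $D_i=D_i(\nu|\mu)$. Let $K\subset X$ be a closed ball and let $\nu'=\mu(\cdot|K)$, so that $D(\nu'|\mu)=-\log\mu(K)$. Inserting \eqref{e_FD} and \eqref{e_directional} into \eqref{e_identity}, we obtain
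\[
 D(\nu|\mu)+\log\mu(K)\le\sum_i\Big(D_i-B_i+(1-\delta_i)\big(D_i^{\frac12}+B_i^{\frac12}\big)^2\Big).
\]
Young's inequality gives
\[
 2(1-\delta_i)(D_iB_i)^{\frac12}\le\frac{(1-\delta_i)^2}{\delta_i}D_i+\delta_iB_i .
\]
The unknown numbers $B_i$ therefore cancel, and the $i$-th summand is at most $D_i/\delta_i$. Letting $K$ increase to $X$ proves \eqref{e_AT} for such $\nu$. By homogeneity,
\begin{equation}\label{e_ATf}
 \Ent_\mu(f)\le\frac1\rho\sum_i\rho_i\int\Ent_{\mu_i}(f)\,d\mu
\end{equation}
for all bounded $f\ge0$ with compact support.

Now let $f\ge0$ satisfy $f\log f\in L^1(\mu)$. We apply \eqref{e_ATf} to $\min(f,k)\mathbf 1_{K_k}$, where the balls $K_k$ increase to $X$. Both sides converge by dominated convergence. Indeed, $|t\log t|\le1/e+(s\log s)_+$ for $0\le t\le s$, and by Jensen's inequality the function $\int f\,d\mu_i$ also has finite entropy. This proves \eqref{e_AT} in general.

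Finally, we apply \eqref{e_ATf} to $f^2$ and use $\rho_i\Ent_{\mu_i}(f^2)\le2\int|\nabla_if|^2d\mu_i$. This gives LSI($\rho$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
We verify \eqref{e_FD}. Let $\gamma_i:[0,1]\to X_i$ be a minimizing geodesic of constant speed from $x_i$ to $y_i$. For $t\in[0,1]^N$ put $\gamma(t)=(\gamma_1(t_1),\dots,\gamma_N(t_N))$. The $\psi_i$ cancel in $R$, and $\nabla_i\nabla_jH=\nabla_i\nabla_jW_{ij}$ depends only on $(x_i,x_j)$. Therefore
\begin{align*}
 R(x,y)&=\sum_{i<j}\big(W_{ij}(y_i,y_j)-W_{ij}(y_i,x_j)-W_{ij}(x_i,y_j)+W_{ij}(x_i,x_j)\big)\\
 &=\frac12\int_{[0,1]^N}\sum_{i\ne j}\nabla_i\nabla_jH(\gamma(t))\big(\dot\gamma_i(t_i),\dot\gamma_j(t_j)\big)\,dt .
\end{align*}
All mixed derivatives in the integrand are evaluated at the same point. Since $|\dot\gamma_i|=\dist(x_i,y_i)$, condition \eqref{e_HL} yields \eqref{e_FD}.
\end{proof}

\section{Application of the criterion: Uniform LSI}\label{s_applications}

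\subsection{Couplings of both signs}\label{s_On}
Let $J$ be a symmetric $N\times N$ matrix with zero diagonal, and let $\lambda_{\min}(J)$ be its lowest eigenvalue. Consider first real spins with
\[
 H(x)=\sum_i\Big(\frac12x_i^2+\delta\psi(x_i)\Big)+\frac12x\cdot Jx ,
\]
where $\delta\psi$ is smooth and bounded. By Theorem~\ref{t_BEHS}, Assumption~\ref{a_main} holds with $\rho_i=\Delta:=e^{-\osc\delta\psi}$ as soon as $\Delta+\lambda_{\min}(J)>0$. Theorem~\ref{t_main} then gives the LSI with constant $\Delta+\lambda_{\min}(J)$.

For example, let $J$ be $\eps>0$ times the adjacency matrix of a $k$-regular line graph, such as a periodic kagome or pyrochlore lattice. Then $\lambda_{\min}(J)\ge-2\eps$, so $\eps<\Delta/2$ suffices for every $k$. The criteria of \cite{OR,Ma} require $\eps<\Delta/k$.

We next consider the $O(n)$ model. Its spins $\sigma_i$ lie in the unit sphere $S^{n-1}\subset\R^n$, and
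\begin{equation}\label{e_On}
 H(\sigma)=\frac12\sum_{i\ne j}J_{ij}\,\sigma_i\cdot\sigma_j-\sum_ih_i\cdot\sigma_i,\qquad h_i\in\R^n .
\end{equation}

\begin{proposition}\label{p_On}
Let $n\ge4$ and suppose that $\rho:=n-3+\lambda_{\min}(J)>0$. Then the Gibbs measure of \eqref{e_On} satisfies LSI($\rho$) for all $N$ and all fields $h_i$.
\end{proposition}

The number $n-3$ cannot be replaced by any number larger than $n$, because the mean-field ferromagnet has its phase transition at $\lambda_{\min}(J)=-n$ (cf.~\cite{BM}). Suppose now that the $J_{ij}$, $i<j$, are independent centered Gaussians of variance $\beta^2/N$. Then $\lambda_{\min}(J)\to-2\beta$, and we obtain a uniform LSI with high probability for $\beta<(n-3)/2$. The range in \cite{BB} is $\beta<n/4$, and the explicit range in \cite{AKV} is $\beta<\frac12(4^{1/3}-1)n\approx0.294\,n$. Ours is larger than both for $n\ge8$.

\begin{proof}[Proof of Proposition~\ref{p_On}]
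For tangent vectors $v_i\in\R^n$, the mixed term in \eqref{e_HL} is $\sum_{i\neq j}J_{ij}v_i\cdot v_j\ge\lambda_{\min}(J)|v|^2$. By Theorem~\ref{t_main}, it suffices to show that every measure $Z^{-1}e^{h\cdot\sigma}d\sigma$ on $S^{n-1}$ satisfies LSI($\kappa$) with $\kappa=n-3$.

Write $\sigma=(t,\sqrt{1-t^2}\,\omega)$, with the first axis parallel to $h$. Then $\omega$ is uniform on $S^{n-2}$ and independent of $t$. The law of $t$ is $\gamma=Z^{-1}e^{-V}dt$ on $(-1,1)$, where $V(t)=-\frac\kappa2\log(1-t^2)-|h|t$. Moreover,
\[
 |\nabla f|^2\ge(1-t^2)|\partial_tf|^2+|\nabla_\omega f|^2 .
\]
The sphere $S^{n-2}$ has Ricci curvature $\kappa$, so it satisfies LSI($\kappa$). By the subadditivity of the entropy for product measures, it remains to prove
\begin{equation}\label{e_gamma}
 \Ent_\gamma(g)\le\frac1{2\kappa}\int(1-t^2)\frac{g'^2}{g}\,d\gamma
\end{equation}
for $C^1$ probability densities $g$ such that $\log g$ and $(1-t^2)g'^2$ are bounded.

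We use the transport argument of Cordero-Erausquin \cite{CE}. The inequality $-\log w\ge1-w$ with $w=(1-s^2)/(1-t^2)$ gives
\[
 V(s)-V(t)-V'(t)(s-t)\ge\frac{\kappa(s-t)^2}{2(1-t^2)} .
\]
Let $T$ be the increasing map that pushes $g\gamma$ to $\gamma$. Then
\[
 \log g=V-V(T)+\log T'\le-V'\,(T-t)-\frac{\kappa(T-t)^2}{2(1-t^2)}+T'-1 .
\]
We integrate against $g\,d\gamma$ and integrate the term $T'-1$ by parts. There are no boundary terms, since $T(\pm1)=\pm1$. The terms containing $V'$ cancel, and we are left with
\[
 \Ent_\gamma(g)\le\int\Big((t-T)g'-\frac{\kappa(T-t)^2}{2(1-t^2)}\,g\Big)d\gamma .
\]
Young's inequality yields \eqref{e_gamma}.
\end{proof}

\subsection{Flat-convex mean-field systems}\label{s_mf}
Let $X_i=\R^d$ and $H(x)=NF(m_x)$, where $m_x=\frac1N\sum_i\delta_{x_i}$. As in \cite{W}, we suppose that $F$ has two flat derivatives, which are jointly continuous and $C^2$ in the spatial variables. We also suppose that $F$ is convex along linear interpolations of measures, and that in operator norm
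\[
 \Big|\nabla_a\nabla_{a'}\frac{\delta^2F}{\delta m^2}(m,a,a')\Big|\le M\qquad\text{for all }m,a,a'.
\]

\begin{corollary}\label{c_mf}
Let Assumption~\ref{a_main} hold with $\rho_i=\rho_0>M/N$. Then $\mu$ satisfies the LSI with constant $\rho_0-M/N$.
\end{corollary}

Wang \cite{W} proved the PI with this constant. His LSI constant does not tend to $\rho_0$ as $N\to\infty$ (for $M>0$), and it deteriorates with $d$. In \cite[Remark 1]{W} he leaves open whether this can be avoided. Corollary~\ref{c_mf} has neither defect. We assume the LSI for the measures $\mu_i$, whereas \cite{W} assumes the PI for them and the LSI for their mean-field counterparts. See \cite{CNZ,Mo1,Mo2} for related results.

\begin{proof}[Proof of Corollary~\ref{c_mf}]
Let $u=\frac{\delta F}{\delta m}(m_x,\cdot)$. Convexity gives
\[
 H(y)-H(x)\ge\sum_i\big(u(y_i)-u(x_i)\big).
\]
Taylor's formula along $m_x+\frac tN(\delta_{y_i}-\delta_{x_i})$, $0\le t\le1$, gives
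\[
 H(y_i,\bar x_i)-H(x)\le u(y_i)-u(x_i)+\frac M{2N}|y_i-x_i|^2 .
\]
Hence $R(x,y)\ge-\frac M{2N}|y-x|^2$, and Theorem~\ref{t_general} applies.
\end{proof}

\section{Failure of the criterion for many-body interactions}\label{s_counter}

In this section we show that the two-body hypothesis cannot be dropped from Theorem~\ref{t_main}.

\begin{theorem}\label{t_counter}
There are $N\in\mathbb N$, numbers $\rho_0,\rho>0$, and a smooth, uniformly convex $H:\R^N\to\R$ with bounded Hessian, with the following properties. Every $\mu_i$ satisfies LSI($\rho_0$), and \eqref{e_HL} holds with $\rho_i=\rho_0$, but $\mu$ does not satisfy LSI($\rho$).
\end{theorem}

The measure $\mu$ in Theorem~\ref{t_counter} satisfies PI($\rho$) by Theorem~\ref{t_HL}. We do not know whether, for many-body Hamiltonians, \eqref{e_HL} implies the LSI with a smaller constant that is independent of $N$.

The example is a perturbed ferromagnetic Gaussian at low temperature. It is guided by the fact that, in this limit, the LSI turns into a pointwise inequality between $|\nabla H|^2$ and $H-\min H$ (cf.~Chewi \& Stromme \cite{CS}). The perturbation is concave along the lowest mode of the Gaussian, while each single spin sees this concavity only in a thin slab.

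Let $\eta=10^{-3}$, $e=(1,\dots,1)$, $b=x\cdot e/N$ and $z=x-be$. Define
\[
 U=\{-1<b<2,\ |z|<3\},\qquad K_i=\{x\in U:\ b\ge\tfrac14,\ |z_i|\le\eta\},
\]
and
\[
 \Box=\sum_{i\ne j}\partial_i\partial_j=(e\cdot\nabla)^2-\sum_i\partial_i^2 .
\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Let $g''=-\chi$ and $g(0)=g'(0)=0$. Then
\begin{equation}\label{e_g}
 g'(1)-g(1)=\int_0^1t\,g''(t)\,dt\le-\frac38 .
\end{equation}

\begin{lemma}\label{l_Phi}
For large $N$ there is a smooth $\Phi:\R^N\to\R$, with bounded second and third derivatives, such that
\begin{itemize}
\item[(a)] for each $i$, $\partial_i^2\Phi\ge-2$ on $K_i$ and $\partial_i^2\Phi\ge-\eta$ outside $K_i$;
\item[(b)] $\Box\Phi\ge-\eta N$ on $\R^N$;
\item[(c)] $\Phi(te)=Ng(t)$ for $0\le t\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G$ be smooth with $G(0)=G'(0)=0$ and $-1\le G''\le0$. We require that $G''=-1$ on $[-\frac\eta2,\frac\eta2]$ and $G''=0$ outside $[-\eta,\eta]$. Put
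\[
 \Phi_0(x)=Ng(b)+\chi(b)\sum_jG(z_j).
\]
We have $\partial_ib=1/N$, $\partial_iz_j=\delta_{ij}-1/N$ and $(e\cdot\nabla)z=0$. Also $|G'|\le1$, and $\sum_j|G(z_j)|\le9/2$ on $U$. Hence, uniformly on $U$ as $N\to\infty$,
\[
 \partial_i^2\Phi_0=\chi(b)G''(z_i)+O(1/N),\qquad(e\cdot\nabla)^2\Phi_0=-N\chi(b)+O(1).
\]
At a point of $U$, at most $36/\eta^2$ indices satisfy $|z_i|>\eta/2$. Therefore
\[
 \sum_i\partial_i^2\Phi_0\le-\chi(b)(N-36/\eta^2)+O(1),\qquad\Box\Phi_0\ge-36/\eta^2-O(1).
\]
We fix $N$ so large that $\Phi_0$ satisfies the inequalities in (a) and (b) at every point of $U$. It clearly satisfies (c).

Choose $\zeta\in C_c^\infty(U)$ equal to $1$ on an open neighborhood $U'$ of $\{0\le b\le1,\ |z|\le2\}$. We must repair $\zeta\Phi_0$ on the compact set $E=\supp\zeta\setminus U'$. For each $x\in E$ there is a vector $\ell\in\R^N$ with
\[
 \ell\cdot e=1,\qquad|\ell|<1,\qquad\ell\cdot x\notin[0,1].
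\]
Indeed, if $b\notin[0,1]$ we take $\ell=e/N$. Otherwise $|z|>2$, and we take $\ell=e/N+z/(2|z|)$. After a small perturbation within the hyperplane $\ell\cdot e=1$, all entries of $\ell$ are nonzero.

Let $\theta:\R\to\R$ be smooth and vanish on $[0,1]$, with $\theta''>0$ elsewhere and $\theta'',\theta'''$ bounded. The function $\theta_\ell(y)=\theta(\ell\cdot y)$ vanishes on the segment from $0$ to $e$, and
\[
 \partial_i^2\theta_\ell=\ell_i^2\,\theta''(\ell\cdot y),\qquad\Box\theta_\ell=(1-|\ell|^2)\,\theta''(\ell\cdot y).
\]
These functions are nonnegative everywhere and positive near $x$. By compactness, there is a finite combination $\Phi_1$ of such $\theta_\ell$, with positive coefficients, such that $\Phi=\zeta\Phi_0+\Phi_1$ satisfies $\partial_i^2\Phi\ge0$ and $\Box\Phi\ge0$ on $E$. The same inequalities hold outside $\supp\zeta$, where $\Phi=\Phi_1$. On $U'$ we have $\Phi=\Phi_0+\Phi_1$, so (a), (b) and (c) are inherited from $\Phi_0$.
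\end{proof}

\begin{lemma}\label{l_1d}
Let $u\in C^3(\R)$ satisfy $\frac12\le u''\le2$ and $|u'''|\le1$, and let $m$ be its minimizer. Suppose that
\[
 2\int_0^1s\,u''(m+s(t-m))\,ds\ge r>0\qquad\text{for all }t\in\R .
\]
Then for $0<\tau<27^{-2}$, the measure $Z^{-1}e^{-u/\tau}dt$ satisfies the LSI with constant $r(1-27\sqrt\tau)/\tau$.
\end{lemma}

\begin{proof}
We may assume $u(m)=0$. Define
\[
 \alpha(t)=\int_0^1u''(m+s(t-m))\,ds,\qquad\beta(t)=2\int_0^1(1-s)\,u''(m+s(t-m))\,ds ,
\]
so that $u'=(t-m)\alpha$ and $2u=(t-m)^2\beta$. The function $S=(t-m)\sqrt\beta$ satisfies $S^2=2u$ and $S'=\alpha/\sqrt\beta$. Hence $S'^2\ge2\alpha-\beta\ge r$.

Both $\alpha$ and $\beta$ take values in $[\frac12,2]$ and are $1$-Lipschitz. Thus $S'\ge\frac13$, and $V=(\log S')\circ S^{-1}$ is $9$-Lipschitz. The image of our measure under $S$ has density proportional to $\exp(-y^2/(2\tau)-V(y))$. Let $V_\tau$ be the convolution of $V$ with the centered Gaussian of variance $\tau$. Then $|V-V_\tau|\le9\sqrt\tau$ and $|V_\tau''|\le9/\sqrt\tau$. By Theorem~\ref{t_BEHS}, the image satisfies the LSI with constant
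\[
 \tau^{-1}(1-9\sqrt\tau)e^{-18\sqrt\tau}\ge\tau^{-1}(1-27\sqrt\tau).
\]
The claim follows because $S^{-1}$ is $r^{-1/2}$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_counter}]
Fix $N$ and $\Phi$ as in Lemma~\ref{l_Phi}. From now on, constants in $O(\cdot)$ may depend on them. We set
\[
 Q(x)=\frac12|x|^2-\frac1{4(N-1)}\sum_{i\ne j}x_ix_j,\qquad H_\eps=Q+\eps\Phi,\qquad H=H_\eps/\tau .
\]
We will choose first $\eps>0$ and then $\tau>0$ small. Since $\Hess Q\ge\frac12\Id$, the Hamiltonian $H$ is uniformly convex for small $\eps$.

\emph{The single-site LSI.} Fix $i$ and $\bar x_i$, and let $u(t)=H_\eps(t,\bar x_i)$. Then $u''=1+\eps\partial_i^2\Phi$. For small $\eps$, the bounds on $u''$ and $u'''$ required in Lemma~\ref{l_1d} hold uniformly. If the line $\{(t,\bar x_i):t\in\R\}$ misses $K_i$, then (a) allows $r=1-\eps\eta$.

Suppose that the line meets $K_i$, and let $a$ be the mean of the coordinates of $\bar x_i$. On the line, $z_i=(1-\frac1N)(t-a)$ and $b=a+(t-a)/N$. Hence $a\ge\frac14-\eta$, and the line meets $K_i$ only for $t\in I=[a-2\eta,a+2\eta]$. On the line $Q$ is minimal at $t=a/2$, and $\bar x_i$ lies in a fixed bounded set. So the minimizer of $u$ is $m=a/2+O(\eps)$, and $\dist(m,I)\ge\frac1{10}$ for small $\eps$. For every $t$, the set of $s\in[0,1]$ with $m+s(t-m)\in I$ therefore has measure at most $40\eta$. By (a) we may take $r=1-161\eps\eta$.

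In both cases, Lemma~\ref{l_1d} shows that $\mu_i$ satisfies LSI($\rho_0$) with
\[
 \rho_0=(1-161\eps\eta-27\sqrt\tau)/\tau .
\]

\emph{Condition \eqref{e_HL}.} The off-diagonal part of $\Hess Q$ has eigenvalue $-\frac12$ on $e$ and is positive on $e^\perp$. Let $P(x)$ be the off-diagonal part of $\Hess\Phi(x)$, and let $\Lambda=\sup_x\|P(x)\|$. By (b), $e\cdot Pe\ge-\eta|e|^2$. For a unit vector $v$ with component $w$ in $e^\perp$, we obtain
\[
 \sum_{i\ne j}\partial_i\partial_jH_\eps\,v_iv_j\ge-\frac12+\frac12|w|^2-\eps\eta-3\eps\Lambda|w|\ge-\frac12-\eps\eta-\frac92\eps^2\Lambda^2 .
\]
Since $162\eta<\frac14$, condition \eqref{e_HL} holds with $\rho_i=\rho_0$ and
\[
 \rho=\frac1{2\tau}\Big(1-\frac\eps2\Big),
\]
provided that first $\eps$ and then $\tau$ is small enough.

\emph{Failure of the LSI.} Fix a small $\eps$, and suppose that LSI($\rho$) holds along a sequence $\tau\to0$. Let $\phi\in C_c^\infty(\R^N)$ with $\int\phi^2dx=1$, and let $f=\phi\sqrt Z\,e^{H/2}$. Then
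\begin{align*}
 \Ent_\mu(f^2)&=\int\phi^2\log\phi^2\,dx+\frac1\tau\int H_\eps\phi^2dx+\log Z,\\
 \int|\nabla f|^2d\mu&=\int\Big|\nabla\phi+\frac{\phi\nabla H_\eps}{2\tau}\Big|^2dx .
\end{align*}
Since $H_\eps$ is continuous and $H_\eps(0)=0$, we have $\liminf_{\tau\to0}\tau\log Z\ge0$. We multiply the LSI by $\tau$, let $\tau\to0$, and then concentrate $\phi^2$ at $e$. This gives
\[
 \Big(1-\frac\eps2\Big)H_\eps(e)\le|\nabla H_\eps(e)|^2 .
\]
Now $Q(e)=N/4$ and $\nabla Q(e)=e/2$, so (c) yields
\[
 H_\eps(e)=\frac N4\big(1+4\eps g(1)\big),\qquad|\nabla H_\eps(e)|^2=\frac N4\big(1+4\eps g'(1)\big)+O(\eps^2).
\]
Hence $-\frac12\le4(g'(1)-g(1))+O(\eps)$, which contradicts \eqref{e_g} for small $\eps$. Thus LSI($\rho$) fails for all sufficiently small $\tau$.
\end{proof}

\appendix
\section{Standard results on the LSI and optimal transport}\label{s_appendix}

Throughout, $Y$ is a Euclidean space or a closed connected Riemannian manifold. The Wasserstein distance $W_2(\nu,\pi)^2$ is the infimum of $\int\dist(x,y)^2$ over all couplings of $\nu$ and $\pi$.

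\begin{theorem}[Bakry \& \'Emery \cite{BE}, Holley \& Stroock \cite{HS}]\label{t_BEHS}
Let $V\in C^2(Y)$ satisfy $\mathrm{Ric}+\Hess V\ge\kappa>0$, and let $\psi$ be bounded. Then $Z^{-1}e^{-V-\psi}dy$ satisfies the LSI with constant $\kappa e^{-\osc\psi}$, where $\osc\psi=\sup\psi-\inf\psi$.
\end{theorem}

\begin{theorem}[Otto \& Villani \cite{OV}; see \cite{BGL,Go} for this generality]\label{t_OV}
Let $\pi$ be a probability measure on $Y$ with a positive continuous density. If $\pi$ satisfies LSI($\rho$), then $W_2(\nu,\pi)^2\le\frac2\rho D(\nu|\pi)$ for every probability measure $\nu$.
\end{theorem}

\begin{theorem}[Brenier \cite{Br}, McCann \cite{Mc}]\label{t_BM}
Let $p$ and $q$ be absolutely continuous, compactly supported probability measures on $Y$. The optimal coupling for $W_2(p,q)$ is unique and is induced by a map $T$. The optimal map from $q$ to $p$ is an almost everywhere inverse of $T$. The optimal coupling depends measurably on $(p,q)$ \cite[Corollary 5.22]{V}. If $p'\ll p$ is a probability measure, then $T$ is also an optimal map from $p'$ to its image.
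\end{theorem}

The last statement holds because, for compactly supported marginals, a coupling is optimal exactly when it is concentrated on a cyclically monotone set \cite[Theorem 5.10]{V}.

\end{document}
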